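\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}

\newcommand{\FI}{\mathbf{FI}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Poly}{\mathbf{Poly}}
\newcommand{\Hm}[1]{H_{\mathfrak m}^{#1}}
\newcommand{\hmax}{h^{\max}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Hom}{Hom}

\title{An elementary characterization of\\ polynomial conditions for $\FI$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bahran described two recursive notions of polynomiality for $\FI$-modules in terms of stable degree, local degree and regularity. We give a short proof of both descriptions from the definitions, using no structure theory of $\FI$-modules and no finiteness theorem. The main step is an explicit signed sum on the Koszul complex that detects torsion. The Nagpal--Sam--Snowden regularity formula, on which the original proof depends, follows as an application, for arbitrary $\FI$-modules.
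\end{abstract}

\tableofcontents

\section{Introduction}

The point at which an $\FI$-module starts to behave polynomially can be measured in two ways:
\begin{enumerate}
\item by a \textbf{recursive condition} on its successive derivatives, as in work on twisted homological stability \cite{RW,Pat,Put};
\item by a \textbf{homological invariant} coming from local cohomology or $\FI$-homology \cite{CE,LR,CMNR}.
\end{enumerate}
The two main theorems of Bahran \cite{Bah}, stated below as Theorems \ref{A} and \ref{B}, say that these measurements agree. We prove them by checking directly that the invariants in (2) obey the recursions in (1).

\paragraph{Notation.} An $\FI$-module is a functor $V$ from the category $\FI$ of finite sets and injections to abelian groups. Its values on a set $S$ and an injection $f$ are $V_S$ and $V_f$. We abbreviate $[n]=\{1,\dots,n\}$ and $V_n=V_{[n]}$. For $U\subseteq T$, the image of $x\in V_U$ in $V_T$ is denoted $x|^T$. No finiteness assumption is made on $\FI$-modules.

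\paragraph{Degree and torsion.} The \textbf{degree} $\deg(V)$ is the least $d\geq-1$ such that $V_n=0$ for all $n>d$, or $\infty$ if there is none. An element of $V$ is \textbf{torsion} if some injection sends it to zero. These elements form a submodule $\Hm0(V)$, whose degree is denoted $h^0(V)$. We call $V$ torsion if $V=\Hm0(V)$.

\paragraph{Shift, kernel and derivative.} The \textbf{shift} of $V$ is given by $(\Sigma V)_S=V_{S\sqcup\{*\}}$. The inclusions $S\subseteq S\sqcup\{*\}$ induce a natural map $\iota=\iota_V$, and the exact sequence
\[
0\to KV\to V\xrightarrow{\ \iota\ }\Sigma V\to\Delta V\to0
\]
defines $KV$ and the \textbf{derivative} $\Delta V$.

\paragraph{Stable degree.} The \textbf{stable degree} $\delta(V)$ is the least $r\geq-1$ for which $\Delta^{r+1}V$ is torsion, or $\infty$ if there is none.

\subsection{Local degree and the first condition}

In the first recursion, taking a derivative leaves the range unchanged.

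\begin{defn}\label{def1}
Let $L\geq0$. The class $\Poly_1(-1,L)$ consists of the $\FI$-modules of degree $\leq L-1$. For $r\geq0$, the class $\Poly_1(r,L)$ consists of those $V$ with
\[
h^0(V)\leq L-1\quad\text{and}\quad\Delta V\in\Poly_1(r-1,L).
\]
\end{defn}

\paragraph{Local cohomology.} Let $\Hm j$ be the right derived functors of the left exact functor $\Hm0$, and put $h^j(V)=\deg\Hm j(V)$. The \textbf{local degree} is $\hmax(V)=\sup_{j\geq0}h^j(V)$.

\begin{thmx}[{\cite[Theorem A]{Bah}}]\label{A}
Let $r\geq-1$ and $L\geq0$. An $\FI$-module $V$ lies in $\Poly_1(r,L)$ if and only if $\delta(V)\leq r$ and $\hmax(V)\leq L-1$.
\end{thmx}

\begin{rem}
The proof in \cite{Bah} shows that the modules on both sides are presented in finite degrees, using Ramos's coherence theorems \cite{Ram}. It then uses \cite[Theorem 2.10]{CMNR} to see that their local cohomology has finite degree. We use the same long exact sequence as \cite[Proposition 2.6]{Bah}, but only in degrees $\geq L$, where $KV$ plays no role. In place of finite degree, we use only that local cohomology is torsion, which is automatic.
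\end{rem}

\subsection{Regularity and the second condition}

In the second recursion, each derivative lowers the start of the range by one. For $M\geq0$ we write $M'=\max\{0,M-1\}$.

\begin{defn}\label{def2}
Let $M\geq0$. The class $\Poly_2(-1,M)$ consists of the $\FI$-modules of degree $\leq M-1$. For $r\geq0$, the class $\Poly_2(r,M)$ consists of those $V$ with
\[
h^0(V)\leq M-1\quad\text{and}\quad\Delta V\in\Poly_2(r-1,M').
\]
\end{defn}

\paragraph{$\FI$-homology.} Let $H_0^{\FI}(V)_S$ be the quotient of $V_S$ by the images of all $V_T$ with $T\subsetneq S$. Let $H_i^{\FI}$ be the left derived functors of the right exact functor $H_0^{\FI}$. The \textbf{regularity} is
\[
\reg(V)=\sup_{i\geq1}\big(\deg H_i^{\FI}(V)-i\big).
\]

\begin{thmx}[{\cite[Theorem B]{Bah}}]\label{B}
Let $r\geq-1$ and $M\geq0$. An $\FI$-module $V$ lies in $\Poly_2(r,M)$ if and only if $\delta(V)\leq r$ and $\reg(V)\leq M-1$.
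\end{thmx}

\begin{rem}
The proof in \cite{Bah} again reduces to modules presented in finite degrees. It converts regularity into local cohomology by the theorem of Nagpal--Sam--Snowden \cite{NSS}, and then follows a ``critical index'' under $\Delta$. The later description of regularity by derivatives in \cite{Bah2} also relies on these tools. Our argument stays inside the Koszul complex and has two steps.
\begin{itemize}
\item Lemma \ref{detect} shows that torsion produces nonzero $\FI$-homology. This is the step that replaces \cite{NSS}. Gan--Li \cite[Theorem 2]{GL} obtained such nonvanishing for finitely generated torsion modules by counting dimensions. In \cite{NSS} it comes from a structure theorem together with idempotent ideals in group rings, after inverting $2$ and $3$ separately. Our signed sum is defined over $\Z$. Its use of disjoint pairs of points has precedents in \cite[Section 3]{NSS} and in the operators $\prod_i(\mathrm{id}-(i\ \,n+i))$ of \cite{CE}.
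\item Lemma \ref{compare} compares $V$ with $\Delta V$. It is a special case of a long exact sequence of Church \cite{Chu}, and we prove it with the decomposition of the Koszul complex used by Gan \cite{Gan}. The resulting upper bound on $\reg(V)$ is close to \cite[Proposition 8]{Gan}.
\end{itemize}
\end{rem}

\subsection{The Nagpal--Sam--Snowden formula}

The same lemmas give the following result, which is not used in proving Theorems \ref{A} and \ref{B}.

\begin{thmx}\label{C}
Let $V$ be any $\FI$-module and $M\geq0$. Then $\reg(V)\leq M-1$ if and only if $\Hm j(V)_n=0$ whenever $j+n\geq M$.
\end{thmx}

\begin{rem}
For finitely generated modules, this was conjectured by Li--Ramos \cite{LR} and proved in \cite[Theorem 1.1]{NSS}. The extension to modules presented in finite degrees is noted in \cite[Remark 1.3]{NSS}.
\end{rem}

\section{Homological algebra of the derivative}

\subsection{The recursion for local degree}

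We begin with two standard facts, which appear in \cite[Lemma 2.4 and proof of Proposition 2.6]{Bah}, and include their proofs. The adjunction used for the second is due to Gan \cite{Gan2}.

\begin{lem}\label{torsion}
We have $h^0(V)=\deg(KV)$. In particular, if $V$ is torsion and $\iota\colon V_n\to V_{n+1}$ is injective for all $n\geq L$, then $V_n=0$ for all $n\geq L$.
\end{lem}
\begin{proof}
Since $KV\subseteq\Hm0(V)$, we have $\deg(KV)\leq h^0(V)$. Conversely, suppose $(KV)_n=0$ for all $n\geq L$. An injection out of a set of size $\geq L$ is a composite of bijections and inclusions $[n]\subseteq[n+1]$ with $n\geq L$, so it acts injectively on $V$. Hence $h^0(V)\leq L-1$.
\end{proof}

\begin{lem}\label{shift}
Each $\Hm j(V)$ is torsion. There is a natural isomorphism $\Hm j(\Sigma V)\cong\Sigma\Hm j(V)$, under which $\Hm j(\iota_V)$ is the map $\iota$ of the module $\Hm j(V)$.
\end{lem}
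\begin{proof}
Take an injective resolution $V\to I^\bullet$. Then $\Hm j(V)$ is a subquotient of $\Hm0(I^j)$, so it is torsion.

The functor $\Sigma$ is exact. It preserves injectives because its left adjoint, which sends $W$ to the module $S\mapsto\bigoplus_{s\in S}W_{S\setminus\{s\}}$, is exact. It commutes with $\Hm0$ because every injection out of $S\sqcup\{*\}$ is a map $f\sqcup\mathrm{id}_{\{*\}}$ followed by a bijection. Thus $\Sigma I^\bullet$ is an injective resolution of $\Sigma V$, and $\Hm0(\Sigma I^\bullet)=\Sigma\Hm0(I^\bullet)$. The chain map $\iota\colon I^\bullet\to\Sigma I^\bullet$ lifts $\iota_V$ and restricts to the map $\iota$ of $\Hm0(I^\bullet)$. Now take cohomology.
\end{proof}

\begin{prop}\label{recA}
For every $\FI$-module $V$ and $L\geq0$,
\[
\hmax(V)\leq L-1\iff h^0(V)\leq L-1\ \text{ and }\ \hmax(\Delta V)\leq L-1.
\]
\end{prop}
\begin{proof}
Both sides imply $h^0(V)\leq L-1$, so assume this. Then $\Sigma^LKV=0$, and
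\[
0\to\Sigma^LV\to\Sigma^L\Sigma V\to\Sigma^L\Delta V\to0
\]
is exact. By Lemma \ref{shift}, its long exact sequence gives, for each $n\geq L$, an exact sequence
\[
\cdots\to\Hm{j-1}(\Delta V)_n\to\Hm j(V)_n\xrightarrow{\ \iota\ }\Hm j(V)_{n+1}\to\Hm j(\Delta V)_n\to\cdots.
\]
If all $\Hm j(V)$ vanish in degrees $\geq L$, then so do all $\Hm j(\Delta V)$. Conversely, if all $\Hm j(\Delta V)$ vanish in degrees $\geq L$, then $\iota$ is injective on the torsion module $\Hm j(V)$ in those degrees. This module therefore vanishes there by Lemma \ref{torsion}.
\end{proof}

\subsection{Torsion in the Koszul complex}

We index the Koszul complex of \cite{CEFN} by the size of subsets. For $n\geq0$ and $d\in\Z$, let
\[
C^d(V;n)=\bigoplus_{T\subseteq[n],\ |T|=d}V_T,
\]
which is zero unless $0\leq d\leq n$. For $c\in C^{d-1}(V;n)$ and $T=\{t_1<\dots<t_d\}$, set
\[
(\partial c)_T=\sum_{k=1}^d(-1)^{k-1}\,c_{T\setminus\{t_k\}}\big|^T.
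\]
Let $H^d(V;n)$ denote the cohomology of this complex. The next lemma is due to Church--Ellenberg \cite{CE} and Gan--Li \cite[Theorem 1]{GL}.

\begin{lem}\label{koszul}
We have $H_i^{\FI}(V)_n\cong H^{n-i}(V;n)$ for all $i,n\geq0$. Hence for $M\geq0$,
\begin{equation}\label{regK}
\reg(V)\leq M-1\iff H^d(V;n)=0\ \text{ whenever }M\leq d<n.
\end{equation}
\end{lem}
\begin{proof}
The functor $C^\bullet(-;n)$ is exact and preserves direct sums, and $H^n(V;n)=H_0^{\FI}(V)_n$. It therefore suffices to show that $H^d(P;n)=0$ for $d<n$ when $P=\Z[\Hom_{\FI}([m],-)]$ is one of the projective generators.

The complex $C^\bullet(P;n)$ has one summand for each injection $f\colon[m]\to[n]$. This summand is the span in $\bigwedge\Z^n$ of the monomials $e_T$ with $T\supseteq f([m])$, with differential $(e_1+\dots+e_n)\wedge-$. If $f$ is onto, it is concentrated in degree $n$. Otherwise, choose $s\notin f([m])$. Contraction with the dual basis vector $e_s^*$ is then a contracting homotopy.
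\end{proof}

The following lemma is the main step. Its proof evaluates a cochain on the boundary sphere of a cross-polytope.

\begin{lem}\label{detect}
If $d\geq0$ and $n\geq2d$, then the group $(KV)_d$ embeds in $H^d(V;n)$.
\end{lem}
\begin{proof}
Call $T=\{t_1<\dots<t_d\}$ a \textbf{transversal} if $t_k\in\{2k-1,2k\}$ for each $k$. The map $p(t)=\lceil t/2\rceil$ restricts to a bijection from each transversal onto $[d]$. Define
\[
\varphi\colon C^d(V;n)\to V_d,\qquad
\varphi(c)=\sum_{T\text{ transversal}}(-1)^{t_1+\dots+t_d}\,V_{p|T}(c_T).
\]
For $b\in C^{d-1}(V;n)$ we have
\[
\varphi(\partial b)=\sum_{k=1}^d(-1)^{k-1}\sum_{T\text{ transversal}}(-1)^{t_1+\dots+t_d}\,V_{p|(T\setminus\{t_k\})}\big(b_{T\setminus\{t_k\}}\big).
\]
Replacing $t_k$ by the other element of $\{2k-1,2k\}$ preserves $T\setminus\{t_k\}$ and reverses the sign. So each inner sum is zero, and $\varphi$ induces a map $H^d(V;n)\to V_d$.

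Let $x\in(KV)_d$. Define a cochain $z(x)$ supported on the transversal $E=\{2,4,\dots,2d\}$ by $z(x)_E=V_{p|E}^{-1}(x)$. Every injection from $[d]$ to a set of size $d+1$ kills $x$, so $z(x)$ is a cocycle. As $\varphi(z(x))=x$, the homomorphism $x\mapsto[z(x)]$ is injective.
\end{proof}

\subsection{The recursion for regularity}

\begin{lem}\label{compare}
Let $d,n\geq0$. If $(KV)_d=(KV)_{d+1}=0$, then $H^d(V;n+1)\cong H^{d-1}(\Delta V;n)$.
\end{lem}
\begin{proof}
Sorting the subsets of $[n+1]$ by whether they contain $n+1$ gives
\[
C^e(V;n+1)=C^e(V;n)\oplus C^{e-1}(\Sigma V;n),\qquad
\partial(a,b)=\big(\partial a,\ \partial b+(-1)^e\iota a\big).
\]
Sending $(a,b)$ to the image of $b$ in $C^{e-1}(\Delta V;n)$ is a surjective chain map. Its kernel $N$ consists of the pairs $(a,\iota c)$ with $c\in C^{e-1}(V;n)$. By the long exact sequence, it suffices to show that $H^e(N)=0$ whenever $(KV)_e=0$.

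A cocycle in $N^e$ can be written as $(a,(-1)^{e-1}\iota c)$, and the cocycle condition gives $\iota(a-\partial c)=0$. Since $\iota$ is injective on $C^e(V;n)$, we get $a=\partial c$. The cocycle is therefore $\partial(c,0)$, and $(c,0)\in N^{e-1}$.
\end{proof}

\begin{prop}\label{recB}
For every $\FI$-module $V$ and $M\geq0$,
\[
\reg(V)\leq M-1\iff h^0(V)\leq M-1\ \text{ and }\ \reg(\Delta V)\leq M'-1.
\]
\end{prop}
\begin{proof}
If $\reg(V)\leq M-1$ and $d\geq M$, then $H^d(V;2d+1)=0$ by \eqref{regK}, so $(KV)_d=0$ by Lemma \ref{detect}. Thus, by Lemma \ref{torsion}, both sides imply $h^0(V)=\deg(KV)\leq M-1$, and we may assume this. Lemma \ref{compare} now gives
\[
H^d(V;n)\cong H^{d-1}(\Delta V;n-1)\qquad\text{for }M\leq d<n.
\]
By \eqref{regK}, the groups on the left all vanish exactly when $\reg(V)\leq M-1$. Since $H^{-1}$ is always zero, those on the right all vanish exactly when $\reg(\Delta V)\leq M'-1$.
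\end{proof}

\subsection{Matching the polynomial conditions}

\begin{proof}[Proof of Theorems \ref{A} and \ref{B}]
We induct on $r$, for all $L$ and $M$ at once.

Let $r=-1$. All the modules in question are then torsion, so we may assume $V$ is torsion, which gives $\delta(V)=-1$ and $\deg(V)=h^0(V)$.
\begin{itemize}
\item If $\deg(V)\leq L-1$, then $\Sigma^L\Hm j(V)\cong\Hm j(\Sigma^LV)=0$ for all $j$, so $\hmax(V)\leq L-1$. The converse holds because $h^0(V)\leq\hmax(V)$.
\item If $\deg(V)\leq M-1$, then $C^d(V;n)=0$ for $d\geq M$, so $\reg(V)\leq M-1$ by \eqref{regK}. The converse holds by Proposition \ref{recB}.
\end{itemize}

Let $r\geq0$. Shifts and quotients of torsion modules are torsion, so $\delta(V)\leq r$ and $\delta(\Delta V)\leq r-1$ both say that $\Delta^{r+1}V$ is torsion. By Definitions \ref{def1} and \ref{def2} and the induction hypothesis,
\begin{align*}
V\in\Poly_1(r,L)&\iff\delta(V)\leq r,\quad h^0(V)\leq L-1,\quad\hmax(\Delta V)\leq L-1;\\
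V\in\Poly_2(r,M)&\iff\delta(V)\leq r,\quad h^0(V)\leq M-1,\quad\reg(\Delta V)\leq M'-1.
\end{align*}
Propositions \ref{recA} and \ref{recB} complete the induction.
\end{proof}

\section{Application to the Nagpal--Sam--Snowden formula}

\begin{proof}[Proof of Theorem \ref{C}]
We show that both conditions are equivalent to
\[
(K\Delta^aV)_n=0\quad\text{for all }a,n\geq0\text{ with }a+n\geq M.\tag{$*_M$}
\]
By Lemma \ref{torsion}, $V$ satisfies $(*_M)$ exactly when $h^0(V)\leq M-1$ and $\Delta V$ satisfies $(*_{M'})$.

\smallskip
\emph{Regularity.} If $\reg(V)\leq M-1$, iterating Proposition \ref{recB} gives $(*_M)$. Conversely, assume $(*_M)$ and let $M\leq d<n$. Applying Lemma \ref{compare} to $V,\Delta V,\dots,\Delta^dV$ in turn gives
\[
H^d(V;n)\cong H^{-1}(\Delta^{d+1}V;\,n-d-1)=0.
\]
So $\reg(V)\leq M-1$ by \eqref{regK}.

\smallskip
\emph{Local cohomology.} A module $W$ of degree $\leq e$ embeds in an injective module of degree $\leq e$, namely
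\[
S\mapsto\prod_{m\leq e}\operatorname{Maps}\big(\Hom_{\FI}(S,[m]),Q_m\big),
\]
where $Q_m$ is a divisible group containing $W_m$. Hence $W$ has a resolution by torsion injectives, and $\Hm j(W)=0$ for $j\geq1$. When $h^0(V)<\infty$, this applies to $KV$ and gives $\Hm j(V)\cong\Hm j(V/KV)$ for $j\geq1$. In that case the sequence $0\to V/KV\to\Sigma V\to\Delta V\to0$ and Lemma \ref{shift} yield exact sequences
\begin{equation}\label{les}
\Hm j(V)_{n+1}\to\Hm j(\Delta V)_n\to\Hm{j+1}(V)_n\xrightarrow{\ \iota\ }\Hm{j+1}(V)_{n+1}
\end{equation}
for all $j,n\geq0$.

Suppose $\Hm j(V)_n=0$ whenever $j+n\geq M$. Then $h^0(V)\leq M-1$, and \eqref{les} shows that $\Hm j(\Delta V)_n=0$ whenever $j+n\geq M'$. Iterating gives $(*_M)$.

For the converse, we prove by induction on $j$, for all pairs $(V,M)$ satisfying $(*_M)$, that $\Hm j(V)_n=0$ whenever $j+n\geq M$. The case $j=0$ is Lemma \ref{torsion}. For the step, let $j+1+n\geq M$. Then $j+n\geq M'$, so $\Hm j(\Delta V)_n=0$ by the induction hypothesis. The last map in \eqref{les} is thus injective for all such $n$. Since $\Hm{j+1}(V)$ is torsion, it vanishes in these degrees by Lemma \ref{torsion}.
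\end{proof}

\end{document}
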